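\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}

\newcommand{\EX}{\mathrm{EX}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\tr}{^{\mathsf T}}

\begin{document}

\title{A short proof of the reduction principle for non-$r$-partite spectral extremal problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $F$ be an $s$-embeddable edge-color-critical graph with $\chi(F)=r+1$. O and Wu proved that, for large $n$, there is a unique non-$r$-partite $F$-free graph of order $n$ with maximum spectral radius, and that it also has the maximum number of edges, provided that the latter maximum is $e(T_{n,r})-\lfloor n/r\rfloor+2(s-1)$. We give a short proof of this theorem. It consists of a vertex-deletion inequality, one edge exchange and a completion of squares, joined by progressive induction. Apart from basic linear algebra it uses only the Erd\H{o}s--Stone theorem. The same exchange shows that the hypothesis on the number of edges holds for every $s$-embeddable graph, so it can be dropped.
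\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $e(G)$, $\chi(G)$ and $\rho(G)$ for the number of edges, the chromatic number and the adjacency spectral radius of $G$, and $T_{n,r}$ for the $r$-partite Tur\'an graph on $n$ vertices. A graph $F$ is \emph{edge-color-critical} if $\chi(F-e)<\chi(F)$ for some edge $e$. If such an $F$ has $\chi(F)=r+1\ge3$ and $n$ is large, then $T_{n,r}$ maximizes both the number of edges (Simonovits~\cite{S}) and the spectral radius (Nikiforov~\cite{N09}) among $F$-free graphs of order $n$.

Now exclude all $r$-partite graphs. Among the remaining $F$-free graphs of order $n$, let $\ex_{r+1}(n,F)$ be the largest number of edges and $\ex_{r+1,\rho}(n,F)$ the largest spectral radius. Let $\EX_{r+1}(n,F)$ and $\EX_{r+1,\rho}(n,F)$ be the sets of graphs attaining them. The spectral problem was solved for triangles by Lin, Ning and Wu~\cite{LNW}, for cliques by Li and Peng~\cite{LP}, for books by Liu and Miao~\cite{LM}, and for complete split graphs by Wang, Chen and Zhang~\cite{WCZ}. In their work on theta graphs, Fang and Lin suggested a general link between the two problems.

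\begin{conj}[Fang and Lin~\cite{FL}]\label{conj}
If $F$ is edge-color-critical and $\chi(F)=r+1\ge3$, then $\EX_{r+1,\rho}(n,F)\subseteq\EX_{r+1}(n,F)$ for all large $n$.
\end{conj}

Wu and Lu~\cite{WL} recently found a counterexample, so some condition on $F$ is needed. O and Wu~\cite{OW} had proved the inclusion for graphs that are \emph{$s$-embeddable} (Definition~\ref{def:emb}) and have a prescribed edge extremal number. Their extremal graph, which we call $Y_n$, consists of $T_{n-1,r}$ and one more vertex, adjacent to $s-1$ vertices in each of two smallest parts and to every vertex of the other parts. The purpose of this paper is a short proof of their main theorem~\cite[Theorem~1.2]{OW}, including uniqueness.

\begin{thm}[O and Wu~\cite{OW}]\label{main}
Let $F$ be an $s$-embeddable edge-color-critical graph, where $s\ge2$ and $\chi(F)=r+1\ge3$. Then $\EX_{r+1,\rho}(n,F)=\{Y_n\}$ for all sufficiently large $n$. In particular, if
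\begin{equation}\label{eq:hyp}
\ex_{r+1}(n,F)=e(T_{n,r})-\Bigl\lfloor\frac nr\Bigr\rfloor+2(s-1)
\end{equation}
for all sufficiently large $n$, then $\EX_{r+1,\rho}(n,F)\subseteq\EX_{r+1}(n,F)$ for all sufficiently large $n$.
\end{thm}

The method also removes the hypothesis, at little extra cost.

\begin{thm}\label{thm:edge}
Every $F$ as in Theorem~\ref{main} satisfies \eqref{eq:hyp} for all sufficiently large $n$. Hence Conjecture~\ref{conj} holds for all $s$-embeddable graphs.
\end{thm}

For the graphs $K_{1,1,t_3,\ldots,t_{r+1}}$ with all $t_i\ge2$, formula \eqref{eq:hyp} was proved by a separate argument in~\cite[Section~6]{OW}. As reported there, Wang and Zhao found it independently. The case $r=2$ is due to Miao, Liu and van Dam~\cite{MLD}.

The proof in~\cite{OW} starts from the spectral stability theorem, cleans the resulting partition and estimates the Perron vector. It then finds the neighborhood of a vertex $u$ of least Perron weight by a case analysis involving a Temple-type inequality, and balances the parts by expanding a secular function. We keep the vertex $u$ and the order of the last two steps, but replace the arguments.
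\begin{itemize}
\item Restricting the Perron vector to $G-u$ gives one inequality (Lemma~\ref{lem:delete}). If $G-u$ is $r$-partite, it shows that fewer crossing edges are missing than there are vertices in any part. If not, it drives an induction that cannot go on for long.
\item With so few missing edges, one exchange determines the neighborhood of $u$ (Lemma~\ref{lem:exchange}). Only the first-order Rayleigh bound is needed.
\item Completing squares reduces balancing to minimizing a sum of $r$ fractions (Lemma~\ref{lem:balance}).
\end{itemize}

Several of the ideas are borrowed. Progressive induction is due to Simonovits~\cite{S}. Deleting a vertex of least Perron weight is a device of Nikiforov~\cite{N08} and of Keevash, Lenz and Mubayi~\cite{KLM}; Hou, Liu and Zhao~\cite{HLZ} combine the latter work with minimum degree stability. The exchange is a variant of the saturation procedure of Wang, Chen and Zhang~\cite[Procedure~3.1]{WCZ}, which O and Wu use for forbidden graphs with three singleton parts. Our variant does not require the modified graphs to be $F$-free, because the copy of $F$ is found in the original graph. This is what makes it work for every $s$-embeddable $F$.

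For the Perron--Frobenius theorem and the Rayleigh principle we refer to~\cite{BH}.

\section{Definitions and Tools}\label{sec:def}

We write $A(G)$ for the adjacency matrix of $G$ and $N_G(v)$ for the neighborhood of $v$. For a vector $\bx$ indexed by vertices, $x(S):=\sum_{v\in S}x_v$. The following is Definition~2.6 of~\cite{OW}.

\begin{defn}\label{def:emb}
Let $s\ge2$. An edge-color-critical graph $F$ with $\chi(F)=r+1\ge3$ is \emph{$s$-embeddable} if the following hold for some $k$. Take any complete $r$-partite graph whose parts $Z_1,\ldots,Z_r$ have at least $k$ vertices each, and add a vertex $u$ adjacent to all of $Z_3\cup\cdots\cup Z_r$ and to some vertices of $Z_1\cup Z_2$.
\begin{itemize}
\item[$(E)$] If $u$ has at least $s$ neighbors in $Z_1$ and at least one in $Z_2$, the resulting graph contains $F$.
\item[$(T)$] If $u$ has at most $s-1$ neighbors in each of $Z_1,Z_2$, the resulting graph is $F$-free.
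\end{itemize}
\end{defn}

Fix such $F,s,k$. Both conditions persist when $k$ increases, so we assume $k\ge s$. Throughout, $n$ is large, asymptotic estimates are uniform over the graphs considered, and
\[
N:=n-1,\qquad \alpha:=1-\frac1r,\qquad \beta:=\frac{r-2}{r-1}.
\]
Note that $0\le\beta<1$, $\alpha\beta=(r-2)/r$ and $\alpha(1-\beta)=1/r$.

For $\mathbf p=(p_1,\ldots,p_r)$ with all $p_i\ge k$ and $\sum_ip_i=N$, let $Y(\mathbf p)$ be the complete $r$-partite graph with parts $W_i$ of sizes $p_i$, together with a vertex $u$ whose neighborhood is $D_1\cup D_2\cup W_3\cup\cdots\cup W_r$, where $D_i\subseteq W_i$ and $|D_i|=s-1$. This graph is $F$-free by $(T)$. It is non-$r$-partite, since the parts form the only $r$-coloring of $Y(\mathbf p)-u$ and $u$ has a neighbor in each. The graph $Y_n$ is the case $p_1\le\cdots\le p_r\le p_1+1$. In that case $p_2=\lfloor n/r\rfloor$ and $e(T_{n,r})=e(T_{N,r})+N-p_1$, so
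\begin{equation}\label{eq:edgesY}
e(Y_n)=e(T_{n,r})-\Bigl\lfloor\frac nr\Bigr\rfloor+2(s-1).
\end{equation}
As in~\cite[Lemma~4.4]{OW}, the test vector equal to $\beta$ at $u$ and to $1$ elsewhere gives
\begin{equation}\label{eq:lower}
\rho(Y_n)\ge\frac{\alpha N^2+2\alpha\beta^2N-O(1)}{N+\beta^2}=\alpha N+\alpha\beta^2-O(1/n).
\end{equation}

Whenever $G$ is non-$r$-partite and $G-u$ is $r$-partite, we use the following notation. The sets $W_1,\ldots,W_r$ are the classes of an $r$-coloring of $G-u$, and $n_i:=|W_i|$. The graph $K$ is the complete $r$-partite graph with these parts, and $M:=E(K)\setminus E(G)$ is the set of \emph{missing edges}. The vertex $u$ has a neighbor in every $W_i$, since otherwise $G$ would be $r$-partite.

\subsection{Tools from the literature}

We quote one theorem. The two lemmas after it are known, and we prove them for completeness.

\begin{thm}[Erd\H{o}s and Stone~\cite{ES46}]\label{thm:ES}
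Fix $r\ge2$, $q\ge1$ and $\gamma>0$. For large $n$, every $n$-vertex graph with at least $(1-\frac1{r-1}+\gamma)n^2/2$ edges contains a complete $r$-partite subgraph with parts of size $q$.
\end{thm}

\begin{lem}[see~\cite{FLZ}]\label{lem:K}
Let $K$ be a complete $r$-partite graph with part sizes $n_1,\ldots,n_r$ summing to $N$. Then $\rho(K)\le\rho(T_{N,r})\le\alpha N$. If $\rho(K)\ge\alpha N-o(N)$, then $n_i=N/r+o(N)$ for all $i$.
\end{lem}

\begin{proof}
The Perron vector with coordinate sum $1$ equals $1/(\rho(K)+n_i)$ on the $i$th part. So $\rho(K)$ is the positive root of $\sum_in_i/(\lambda+n_i)=1$. Each term is decreasing in $\lambda$ and strictly concave in $n_i$. For fixed $\lambda$ the sum is therefore largest for the Tur\'an graph, and is at most $N/(\lambda+N/r)$. This gives the inequalities. If $\rho(K)/N\to\alpha$, then every limit point $(\nu_i)$ of $(n_i/N)$ satisfies $\sum_i\nu_i=\sum_i\nu_i/(\alpha+\nu_i)=1$, and strict concavity forces $\nu_i=1/r$.
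\end{proof}

The next lemma is a weak form of a theorem of Erd\H{o}s and Simonovits~\cite{ES73}. Its proof follows the classical argument for critical edges~\cite{S}.

\begin{lem}\label{lem:degree}
There is $\varepsilon\in(0,1)$ such that, for large $n$, every non-$r$-partite $F$-free graph of order $n$ has a vertex of degree less than $(\alpha-\varepsilon)n$.
\end{lem}

\begin{proof}
Let $\varepsilon$ be small in terms of $r$ and $k$. Suppose that $G$ is $F$-free and that every vertex has at most $(1/r+\varepsilon)n$ non-neighbors, itself included. We show that $G$ is $r$-partite. By $(E)$,
\begin{itemize}
\item[$(*)$] no vertex outside a complete $r$-partite subgraph with parts of size $k$ is complete to $r-1$ parts and has a neighbor in the last one.
\end{itemize}
By Theorem~\ref{thm:ES}, $G$ contains a complete $r$-partite subgraph with parts $B_1,\ldots,B_r$ of size $2k$. Let $B$ be their union. If $v\notin B$ has at most $2k$ non-neighbors in $B$, then it has at least $k$ neighbors in all parts but at most one. By $(*)$, its non-neighbors in $B$ are then exactly one part $B_i$; put $v$ in $U_i$. Each $U_i$ is independent by $(*)$. There are at most $2kn+2kr\varepsilon n$ non-adjacent pairs between $B$ and its complement. Vertices of $\bigcup_iU_i$ lie in $2k$ of them, and all other vertices outside $B$ lie in more. Hence the $U_i$ cover all but $O(\varepsilon n)$ vertices.

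Add vertices to the $U_i$ for as long as they stay disjoint and independent. Each has size at most $(1/r+\varepsilon)n$, so $|U_i|=n/r+O(\varepsilon n)$, and each vertex of $U_i$ has only $O(\varepsilon n)$ non-neighbors outside $U_i$. Suppose a vertex $v$ is left over. It has a neighbor in every $U_i$, and by its degree it has at least $n/(3r)$ neighbors in all $U_i$ but at most one, say $U_1$. Choose $k$ vertices of $U_1$ including a neighbor of $v$. Then, for $i=2,\ldots,r$, choose $k$ neighbors of $v$ in $U_i$ adjacent to all vertices chosen in earlier sets. Only $O(\varepsilon n)$ candidates are excluded, so this succeeds and contradicts $(*)$. Thus the $U_i$ cover $G$.
\end{proof}

\subsection{Structure of spectral extremal graphs}\label{sec:structure}

Fix $\varepsilon$ as in Lemma~\ref{lem:degree} and put $c:=\varepsilon/2$. Let $G\in\EX_{r+1,\rho}(n,F)$ and $\rho:=\rho(G)$, so that $\rho\ge\rho(Y_n)\ge\alpha n-1$. Let $\bx$ be a nonnegative eigenvector for $\rho$ \emph{with coordinate sum $1$}. Let $u$ be a vertex of least weight, and put $\tau:=x_u$. We do not assume that $G$ is connected.

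\begin{lem}[Deletion]\label{lem:delete}
We have
\begin{equation}\label{eq:delete}
n\tau\le1-c\qquad\text{and}\qquad\rho(G-u)\ge\Bigl(1-\frac{1-c}{N}\Bigr)\rho.
\end{equation}
If $G-u$ is $r$-partite, then $\tau>0$ and
\begin{equation}\label{eq:key}
0<N\bigl(\rho-\rho(K)\bigr)\le(n\tau)^2\bigl(\rho-2|M|\bigr).
\end{equation}
\end{lem}

\begin{proof}
Take a vertex $v$ with $d(v)<(\alpha-\varepsilon)n$. Then
\[
\rho\tau\le\rho x_v=x(N_G(v))\le1-(n-d(v))\tau,
\]
so $\tau\le1/((1+\varepsilon)n-1)\le(1-c)/n$.

Let $\by$ be the restriction of $\bx$ to $G-u$. The eigenvalue equation at $u$ and the Cauchy--Schwarz inequality give
\[
\by\tr A(G-u)\by=\rho\bigl(\|\by\|^2-\tau^2\bigr),\qquad \|\by\|^2\ge\frac{(1-\tau)^2}{N}\ge\frac N{n^2}.
\]
Hence $\rho(G-u)\ge(1-(n\tau)^2/N)\rho$, which proves \eqref{eq:delete}.

If $G-u$ is $r$-partite, each missing edge adds at least $2\tau^2$ to the quadratic form, so
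\[
\rho(K)\|\by\|^2\ge\by\tr A(K)\by\ge\rho\bigl(\|\by\|^2-\tau^2\bigr)+2|M|\tau^2.
\]
That is, $(\rho-\rho(K))\|\by\|^2\le\tau^2(\rho-2|M|)$. The left side is positive, because $\rho\ge\rho(Y_n)>\rho(T_{N,r})\ge\rho(K)$. Thus $\tau>0$, and $\|\by\|^2\ge N/n^2$ gives \eqref{eq:key}.
\end{proof}

\begin{cor}\label{cor:rough}
If $G-u$ is $r$-partite, then
\[
\rho=\alpha n+O(1),\qquad n_i=\frac nr+o(n),\qquad n\tau\ge\beta-o(1),\qquad |M|\le\min_in_i-k.
\]
\end{cor}

\begin{proof}
By \eqref{eq:key}, $\rho-\rho(K)\le\rho/N\le1$. As $\rho\ge\alpha n-1$, Lemma~\ref{lem:K} gives the first two estimates. By \eqref{eq:lower} and $\rho(K)\le\alpha N$, inequality \eqref{eq:key} now yields
\[
\alpha\beta^2n-O(1)\le(n\tau)^2\bigl(\rho-2|M|\bigr).
\]
Dropping $|M|$ gives $n\tau\ge\beta-o(1)$. Using $n\tau\le1$ instead gives
\[
|M|\le\frac{\alpha(1-\beta^2)}2\,n+O(1)=\frac{1+\beta}2\cdot\frac nr+O(1),
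\]
which is at most $\min_in_i-k$ because $\beta<1$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

The first lemma is combinatorial. It allows arbitrary weights, so that it can be used again in Section~\ref{sec:edge}.

\begin{lem}[Exchange]\label{lem:exchange}
Let $G$ be any non-$r$-partite $F$-free graph of order $n$ with a vertex $u$ such that $G-u$ is $r$-partite and $|M|\le\min_in_i-k$. Let $\bx$ be a positive vector whose least coordinate is $x_u$. If $r\ge3$, assume also that $x(W_i)>3k\max_vx_v$ for all $i$. Then, after relabeling the $W_i$, there is a graph $Y=Y(n_1,\ldots,n_r)$ with $Y-u=K$ such that
\[
\bx\tr A(G)\bx\le\bx\tr A(Y)\bx,
\]
and the inequality is strict unless $N_Y(u)\subseteq N_G(u)$.
\end{lem}

\begin{proof}
Start with $C:=N_G(u)$, and write $C_i:=C\cap W_i$. As long as some missing edge $vw$ has both ends in $C$, with $v$ in a set $C_i$ of size at least two, remove $v$ from $C$ and charge the edge $uv$ to $vw$. No $C_i$ becomes empty. No missing edge is charged twice, and $x_ux_v\le x_vx_w$ at every step. Hence, if $G'$ is $K$ together with $u$ joined to the final set $C$, then
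\[
\bx\tr A(G)\bx\le\bx\tr A(G')\bx.
\]
Relabel so that $1\le|C_1|\le\cdots\le|C_r|$.

If $|C_2|\le s-1$, choose $Y\supseteq G'$. Either $Y=G'$, so that $N_Y(u)=C\subseteq N_G(u)$, or the inequality is strict.

If $r\ge3$ and $|C_3|<k$, any choice of $D_1,D_2$ gives strict inequality, since
\[
x(N_Y(u))-x(C)\ge x(W_3)-x(C_1\cup C_2\cup C_3)>0.
\]

Otherwise $|C_2|\ge s\ge2$ and $|C_j|\ge k$ for all $j\ge3$. Since the process has stopped, no missing edge lies inside $C$. Take one vertex of $C_1$, $s$ vertices of $C_2$ and $k$ vertices of each other $C_j$. Every $W_i$ has at least $n_i-|M|\ge k$ vertices that lie in no missing edge. Use such vertices to enlarge the first two sets to size $k$. We obtain a complete $r$-partite subgraph of $G$ which, together with $u$, contains $F$ by $(E)$. So this case does not occur.
\end{proof}

We return to the extremal graph $G$ and the notation of Section~\ref{sec:structure}.

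\begin{lem}[Attachment]\label{lem:attach}
If $G-u$ is $r$-partite, then $G=Y(n_1,\ldots,n_r)$ after relabeling. Moreover,
\begin{equation}\label{eq:upper}
\rho\le\alpha N+\alpha\beta^2+o(1).
\end{equation}
\end{lem}

\begin{proof}
The eigenvalue equation gives $\max_vx_v\le1/\rho$, and Corollary~\ref{cor:rough} gives $x(W_i)\ge n_i\tau\ge\beta/r-o(1)$. As $\beta>0$ for $r\ge3$, Lemma~\ref{lem:exchange} applies. The resulting graph $Y$ is $F$-free and non-$r$-partite, so
\[
\rho\|\bx\|^2=\bx\tr A(G)\bx\le\bx\tr A(Y)\bx\le\rho(Y)\|\bx\|^2\le\rho\|\bx\|^2.
\]
Equality holds throughout. Hence $N_Y(u)\subseteq N_G(u)$, and $\bx$ is an eigenvector of $Y$ for $\rho$. The two neighborhoods both have weight $\rho\tau$, so they coincide. Thus $G\subseteq Y$, and the equality of the quadratic forms gives $G=Y$.

For $v\in W_j$ with $j\ge3$ we now have $\rho x_v=1-x(W_j)$, so $x(W_j)=n_j/(\rho+n_j)=1/r+o(1)$. The eigenvalue equation at $u$ gives $\rho\tau=(r-2)/r+o(1)$, that is, $n\tau=\beta+o(1)$. Substituting this in \eqref{eq:key} and using $\rho(K)\le\alpha N$ proves \eqref{eq:upper}.
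\end{proof}

\begin{lem}[Balancing]\label{lem:balance}
If $G-u$ is $r$-partite, then $G\cong Y_n$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:attach}, $G=Y(\mathbf n)$ with $\mathbf n=(n_1,\ldots,n_r)$. Keep the numbers $\rho$ and $\tau$ fixed, and set
\[
\theta:=1-\tau-\frac{(s-1)\tau}{\rho},\qquad\theta_1=\theta_2:=\theta,\qquad\theta_3=\cdots=\theta_r:=1.
\]
For any $\mathbf p$, and any real vector $\by$ on the vertices of $Y(\mathbf p)$ with $y_u=\tau$, define
\[
Q(\by):=\rho\|\by\|^2-\by\tr A(Y(\mathbf p))\by+\Bigl(1-\sum_vy_v\Bigr)^2.
\]
Extremality gives $\rho(Y(\mathbf p))\le\rho$, so $Q(\by)\ge0$. For $\mathbf p=\mathbf n$ we have $Q(\bx)=0$. Thus $\min_{\by}Q(\by)$ is smallest at $\mathbf p=\mathbf n$, and we compute this minimum.

Write $S_i:=y(W_i)$. Summing over non-adjacent ordered pairs gives
\[
\Bigl(\sum_vy_v\Bigr)^2-\by\tr A(Y(\mathbf p))\by=\tau^2+\sum_{i=1}^rS_i^2+2\tau\sum_{i=1}^2\bigl(S_i-y(D_i)\bigr).
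\]
Put $z_v:=y_v-\tau/\rho$ for $v\in D_1\cup D_2$, and $z_v:=y_v$ for the other $v\ne u$. Then $\theta-z(W_i)=1-\tau-S_i$ for $i=1,2$, and completing squares yields
\[
Q(\by)=\kappa+\sum_{i=1}^r\Bigl(\rho\sum_{v\in W_i}z_v^2+\bigl(\theta_i-z(W_i)\bigr)^2\Bigr).
\]
Here $\kappa=\rho\tau^2-(1-\tau)^2-(r-2)-2(s-1)\tau^2/\rho$ does not depend on $\mathbf p$ or $\by$. By Cauchy--Schwarz the $i$th summand is at least $\rho\theta_i^2/(\rho+p_i)$, with equality when $z_v=\theta_i/(\rho+p_i)$ on $W_i$. Therefore
\[
\mathbf p=\mathbf n\quad\text{minimizes}\quad\sum_{i=1}^r\frac{\theta_i^2}{\rho+p_i}.
\]
Moving one vertex from part $j$ to part $i$ cannot decrease this sum, which means that
\begin{equation}\label{eq:move}
\frac{\theta_i^2}{\theta_j^2}\le\frac{(\rho+n_i)(\rho+n_i+1)}{(\rho+n_j-1)(\rho+n_j)}\qquad(i\ne j).
\end{equation}
By \eqref{eq:delete} and $\tau>0$ we have $1-(2-2c+o(1))/n\le\theta^2<1$. If $n_j\ge n_i+2$, the right side of \eqref{eq:move} is at most
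\[
1-\frac2{\rho+n_i+2}=1-\frac{2+o(1)}n<\theta^2,
\]
while the left side is at least $\theta^2$. So the part sizes differ by at most one. If $n_j=n_i+1$, the right side is $1$, so we cannot have $j\le2<i$. Hence $W_1$ and $W_2$ are two smallest parts, and $G\cong Y_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Call $n$ \emph{bad} if $G-u$ is non-$r$-partite for some choice of $G$, $\bx$ and $u$ in Section~\ref{sec:structure}. By Lemma~\ref{lem:balance} and \eqref{eq:edgesY}, it suffices to show that only finitely many $n$ are bad.

Put $h_n:=\ex_{r+1,\rho}(n,F)/(n-1)\le1$. By \eqref{eq:lower} and \eqref{eq:upper},
\[
h_n\ge\alpha+\frac{\alpha\beta^2-o(1)}n\quad\text{for all $n$},\qquad
h_n\le\alpha+\frac{\alpha\beta^2+o(1)}n\quad\text{if $n$ is not bad}.
\]
If $n$ is large and bad, then $G-u$ is a non-$r$-partite $F$-free graph of order $n-1$. So \eqref{eq:delete} gives $(n-2)h_{n-1}\ge(n-2+c)h_n$, whence
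\[
h_{n-1}\ge\Bigl(1+\frac cn\Bigr)h_n\ge\alpha+\frac{\alpha\beta^2+\alpha c-o(1)}n.
\]
Consequently there is $n_0$ such that, for every bad $n>n_0$, the order $n-1$ is bad too. Descending from a bad $n$ to $n_0$, we obtain
\[
1\ge h_{n_0}\ge h_n\prod_{j=n_0+1}^n\Bigl(1+\frac cj\Bigr).
\]
The product tends to infinity with $n$, while $h_n\ge\alpha-o(1)$. So the bad orders are bounded.
\end{proof}

\section{The edge count and complete multipartite graphs}\label{sec:edge}

We now repeat the argument with all weights equal to $1$.

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Put $\Delta_n:=\ex_{r+1}(n,F)-e(Y_n)\ge0$. By \eqref{eq:edgesY} we must show that $\Delta_n=0$ for large $n$. It suffices to prove that $\Delta_n\le\max\{0,\Delta_{n-1}-1\}$ for large $n$. Let $G\in\EX_{r+1}(n,F)$, and by Lemma~\ref{lem:degree} choose $u$ with $d(u)<(\alpha-\varepsilon)n$.

Suppose that $G-u$ is non-$r$-partite. Since $e(Y_n)-e(Y_{n-1})=\alpha n+O(1)$, we get $\Delta_n\le\Delta_{n-1}-\varepsilon n+O(1)\le\Delta_{n-1}-1$.

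Suppose that $G-u$ is $r$-partite. From $e(K)-|M|+d(u)\ge e(Y_n)=e(T_{N,r})+(r-2)n/r+O(1)$ we get
\[
\bigl(e(T_{N,r})-e(K)\bigr)+|M|\le\Bigl(\frac1r-\varepsilon\Bigr)n+O(1).
\]
Both terms on the left are nonnegative. Hence $\rho(K)\ge2e(K)/N\ge\alpha N-O(1)$, so $n_i=n/r+o(n)$ by Lemma~\ref{lem:K}, and $|M|\le\min_in_i-k$. Lemma~\ref{lem:exchange} with the all-ones vector gives, after relabeling,
\[
e(G)\le e(Y(n_1,\ldots,n_r))=\frac{N^2}2+N+2s-1-\frac12\Bigl((n_1+1)^2+(n_2+1)^2+\sum_{j\ge3}n_j^2\Bigr).
\]
The right side is largest when $n_1+1,n_2+1,n_3,\ldots,n_r$ differ by at most one, as they do for $Y_n$. So $\Delta_n=0$.
\end{proof}

This recovers the application in~\cite{OW} to complete multipartite graphs with exactly two singleton parts. The verification of embeddability below is that of~\cite[Lemma~6.1]{OW}.

\begin{cor}
Let $F=K_{1,1,t_3,\ldots,t_{r+1}}$ with $2\le t_3\le\cdots\le t_{r+1}$, and put $s=t_3$. For all sufficiently large $n$, formula \eqref{eq:hyp} holds and $\EX_{r+1,\rho}(n,F)=\{Y_n\}\subseteq\EX_{r+1}(n,F)$.
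\end{cor}

\begin{proof}
The edge between the singleton parts is critical. We check Definition~\ref{def:emb} with $k=t_{r+1}$. For $(E)$, take $u$ and one of its neighbors in $Z_2$ as the singletons, take $s$ neighbors of $u$ in $Z_1$ as the part of size $t_3$, and place the other parts in $Z_3,\ldots,Z_r$.

For $(T)$, a copy of $F$ must contain $u$, and $u$ must be a singleton part because the rest of the graph is $r$-partite. The other $r$ parts of $F$ then lie in the neighborhood of $u$, one in each $Z_i$. Two of them have at most $s-1$ vertices, but only one of $1,t_3,\ldots,t_{r+1}$ is less than $s$. Now apply Theorems~\ref{main} and~\ref{thm:edge}.
\end{proof}

\section{Concluding Remarks}

The two extremal problems agree for $s$-embeddable graphs because the exchange in Lemma~\ref{lem:exchange} is valid for both constant weights and Perron weights. The lemma needs fewer missing edges than there are vertices in a part, and in both problems the competitor $Y_n$ is good enough to guarantee this. For the counterexample of Wu and Lu~\cite{WL}, both extremal numbers fall further below those of the Tur\'an graph, and our bounds on $|M|$ are not available.

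The assumption $s\ge2$ is used twice: it makes $Y(\mathbf p)$ non-$r$-partite, and in the last case of Lemma~\ref{lem:exchange} it leaves at most one singleton among the $C_i$. With two singletons a missing edge between them can survive the exchange, as it does in the extremal graph of Li and Peng~\cite{LP}. Complete multipartite graphs with three or more singleton parts are of this kind. They are the subject of a separate theorem in~\cite[Section~4]{OW}, which we have not reproved.

\end{document}
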